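\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\LIP}{\operatorname{LIP}}
\newcommand{\Lock}{\operatorname{Lock}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\bm{a}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\|#1\|}

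\begin{document}

\title[Prevalence of periodic maximizing measures]{A short proof of the prevalence of periodic maximizing measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A potential on the one-sided shift on two symbols has the locking property if one periodic measure is the unique maximizing measure of all nearby potentials. Ding, Li, and Zhang proved that this property is prevalent among Lipschitz functions when the diameters $a_n$ of the cylinders satisfy $a_{n+1}/a_n=O(\theta^n)$ with $\theta<1/4$. We give a short, self-contained proof that uses neither de~Bruijn--Good digraphs nor a gap criterion. It rests on one observation: maximizing measures can charge both extensions $w0$ and $w1$ of a word $w$ only when the Haar coefficient at $w$ lies in a very short interval. A few more lines weaken the hypothesis to $a_{n+1}/a_n=o(1/n)$.
\end{abstract}

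\maketitle

\tableofcontents

\section{Introduction}\label{s:intro}

An infinite-dimensional Banach space carries no Lebesgue measure, but one can still speak of almost every element of it, as B.~R.~Hunt, T.~Sauer, and J.~A.~Yorke showed in \cite{HSY92}. A Borel probability measure on such a space is \emph{transverse} to a Borel set if it vanishes on all translates of that set. A set is \emph{prevalent} if its complement lies in a Borel set that has a compactly supported transverse measure.

This paper concerns prevalence in ergodic optimization. Let $\sigma$ be the left shift on $\Sigma^+:=\{0,1\}^{\N}$, where $\N=\{1,2,\dots\}$. For a continuous function $f\colon\Sigma^+\to\R$, put
\[
\beta(f):=\max_{\mu}\int f\dd\mu ,
\]
where $\mu$ runs over the $\sigma$-invariant Borel probability measures. The measures attaining the maximum are called \emph{$f$-maximizing}. The invariant probability measure on a periodic orbit $\cO$ is denoted by $\mu_{\cO}$ and called \emph{periodic}. We write $\sP$ for the set of functions with a periodic maximizing measure, and $\sP\sU$ for the set of those whose maximizing measure is unique and periodic.

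Given a strictly decreasing sequence $\ba=\{a_n\}$ of positive numbers tending to zero, let $d_{\ba}(x,y):=a_m$ for $x\neq y$, where $m$ is the first index with $x_m\neq y_m$. Let $\Lip=\Lip(\Sigma^+,d_{\ba})$ be the Banach space of Lipschitz functions for this metric. Its norm is $\norm{f}_{\Lip}:=\norm{f}_\infty+\LIP(f)$, where $\LIP(f)$ is the best Lipschitz constant. The \emph{little Lipschitz} functions, those with $\abs{f(x)-f(y)}=o(d_{\ba}(x,y))$ uniformly as $d_{\ba}(x,y)\to0$, form a closed subspace $\lip$.

A function $f\in\Lip$ has the \emph{locking property} if some periodic measure is the unique maximizing measure of every function in a neighborhood of $f$. These functions form an open set $\Lock\subseteq\sP\sU\cap\Lip$.

\begin{theorem}[Main Theorem]\label{t:main}
Suppose that $a_{n+1}/a_n=O(\theta^n)$ for some $\theta\in(0,1/2)$. Then $\Lock$, and hence $\sP\sU\cap\Lip$, is prevalent in $\Lip$. Likewise, $\Lock\cap\lip$ is prevalent in $\lip$.
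\end{theorem}

For $\theta<1/4$ this is due to J.~Ding, Z.~Li, and Y.~Zhang \cite[Theorems~1.1 and~1.2]{DLZ24}. Our purpose is to give a simpler proof.

Results of this kind go back to the conjectures of B.~R.~Hunt and E.~Ott \cite{HO96a,HO96b} that optimal orbits are almost always periodic. The topological version, formulated in \cite{YH99}, was proved by A.~Quas and J.~Siefken \cite{QS12} when $a_{n+1}/a_n\to0$, and by G.~Contreras \cite{Co16} for Lipschitz functions over expanding maps. J.~Bochi and Y.~Zhang \cite{BZ16} obtained prevalence under the condition $a_{n+1}/a_n=O\bigl(2^{-2^{n+2}}\bigr)$, which \cite{DLZ24} then relaxed. R.~Gao, W.~Shen, and R.~Zhang \cite{GSZ25} treated smooth potentials over analytic expanding circle maps.

Recently Z.~Hao, I.~Koval, and Z.~Li \cite{HKL26} proved prevalence for the standard metrics $a_n=\theta^n$ on subshifts of finite type. That case is harder, and our method does not reach it. The spaces in Theorem~\ref{t:main} are proper subspaces of theirs with stronger norms, so neither statement follows formally from the other.

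Our argument does narrow the distance between the two settings.

\begin{theorem}\label{t:slow}
The conclusions of Theorem~\ref{t:main} hold whenever $a_{n+1}/a_n=o(1/n)$.
\end{theorem}

\begin{rem}
Theorem~\ref{t:slow} applies, for instance, to $a_n=(n!)^{-\gamma}$ with $\gamma>1$. Applied to the sequence $\{a_n^\alpha\}$, it also extends Theorem~\ref{t:main} to H\"older functions of every exponent $\alpha\in(0,1]$.
\end{rem}

\textbf{Main ideas of the proof.} Say that a word $w$ \emph{branches} for $f$ if each of the cylinders $[w0]$ and $[w1]$ is charged by some $f$-maximizing measure. A function outside $\sP$ has branching words of every length.

Suppose that $w$ branches and has length $n$. Then optimal orbits make loops from $[w]$ to $[w]$ through both exits. Adding a multiple of $h_w=\one_{[w0]}-\one_{[w1]}$, of either sign, rewards one of the two kinds of loop. So $\beta$ strictly increases once the multiple exceeds the cost of closing up a loop, which is $O(a_{n+2})$. Two functions cannot each have a larger $\beta$ than the other. Hence, on any line parallel to $h_w$, the word $w$ branches only within an interval of length $O(a_{n+2})$.

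We may randomize the coefficient of $h_w$ over a range almost as long as $a_{n+1}$. A union bound over the $2^n$ words then shows that a periodic maximizing measure exists almost surely. Locking follows from Fubini's theorem.

\smallskip

The proof in \cite{DLZ24} passes to weighted de~Bruijn--Good digraphs. It bounds the gap between the two heaviest cycles by an anti-concentration argument modeled on \cite{CCK15}, and then invokes the gap criterion \cite[Lemma~4.2]{BZ16}. The proof in \cite{HKL26} refines that argument. It first reduces to small entropy, and then eliminates three further groups of periodic orbits according to period and separation. None of these steps occurs below. From ergodic theory we use only the weak$^*$ compactness of the set of invariant measures, the ergodic decomposition, and Birkhoff's theorem.

Several ingredients are borrowed. The random Haar series comes from \cite{BZ16}. Closing up orbit segments and cutting orbits at return times are standard devices; see \cite{YH99,QS12}. Lemma~\ref{l:lock} is a variant of \cite[Remark~4.5]{YH99}, with an indicator function in place of the distance to the orbit. Branching words are the right special words of symbolic dynamics, and Lemma~\ref{l:MH} is the argument of M.~Morse and G.~A.~Hedlund \cite{MH38}. A related branching of preimages plays a role in \cite{GSZ25}. Freezing all random weights but one and then taking a union bound is the scheme of the isolation lemma of K.~Mulmuley, U.~V.~Vazirani, and V.~V.~Vazirani \cite{MVV87}. To our knowledge, Lemma~\ref{l:key}, its use here, and Theorem~\ref{t:slow} are new.

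\smallskip

Section~\ref{s:prelim} fixes notation and defines the random perturbation, and Section~\ref{s:concrete} restates Theorem~\ref{t:main} in terms of it. Section~\ref{s:lock} reduces locking to periodicity. Section~\ref{s:branch} contains the estimate on branching words, and Section~\ref{s:proof} concludes the proof. Section~\ref{s:slow}, which is not needed for Theorem~\ref{t:main}, proves Theorem~\ref{t:slow}.

\section{Preliminaries}\label{s:prelim}

From now on $a_{n+1}/a_n\to0$. We fix $K$ such that $\sum_{j\geq n}a_j\leq Ka_n$ for all $n\in\N$.

\subsection{Full shift}
Let $\Sigma_*$ be the set of finite binary words, including the empty word. A word $w$ has length $\abs{w}$, and the cylinder $[w]$ consists of the sequences that begin with $w$. Write $S_kf:=\sum_{0\leq i<k}f\circ\sigma^i$. For $j\geq0$, let $\var_j(f)$ be the largest oscillation of $f$ on a cylinder of length $j$. For $f\in\Lip$ and $n\geq0$ we have $\LIP(f)=\sup_{j\geq0}\var_j(f)/a_{j+1}$, so
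\begin{equation}\label{e:V}
V_n(f):=\sum_{j>n}\var_j(f)\leq K\LIP(f)\,a_{n+2}.
\end{equation}
Comparing term by term gives
\begin{equation}\label{e:shadow}
\abs{S_kf(x)-S_kf(y)}\leq V_n(f)\quad\text{if $x$ and $y$ share their first $k+n$ symbols.}
\end{equation}
We shall also use the fact that almost every ergodic component of an $f$-maximizing measure is $f$-maximizing.

\begin{lemma}\label{l:sums}
Let $f\in\Lip$.
\begin{enumerate}
\item[(i)] If $\beta(f)\leq0$ and the points $x$ and $\sigma^kx$ lie in the same cylinder of length $n$, then $S_kf(x)\leq V_n(f)$.
\item[(ii)] Let $\nu$ be ergodic, let $\nu(A)>0$, and let $c\in\R$. If $S_kf(x)\leq c$ whenever $x\in A$ first returns to $A$ at time $k$, then $\int f\dd\nu\leq c\,\nu(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $k\geq1$. The periodic point $y=(x_1\dots x_k)^\infty$ shares its first $k+n$ symbols with $x$, and $S_kf(y)\leq k\beta(f)\leq0$. Apply \eqref{e:shadow}.

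(ii) Choose $x\in A$ at which Birkhoff's theorem holds for $f$ and $\one_A$. At each return time $k$ of $x$ to $A$ we have $S_kf(x)\leq c\,S_k\one_A(x)$. Divide by $k$ and let $k\to\infty$.
\end{proof}

\subsection{Haar series and gauges}
For $w\in\Sigma_*$, define the \emph{Haar function} $h_w:=\one_{[w0]}-\one_{[w1]}$. The constant $1$ and the $h_w$ with $\abs{w}\leq n$ span the functions of the first $n+1$ symbols. By a \emph{gauge} we mean a sequence $\{b_n\}_{n\geq0}$ of positive numbers with $b_n=o(a_{n+1})$. Given a gauge, put
\begin{equation}\label{e:g}
g=g_Y:=\sum_{n\geq0}b_n\sum_{\abs{w}=n}Y_wh_w,\qquad Y\in[-1,1]^{\Sigma_*}.
\end{equation}

\begin{lemma}\label{l:brick}
The map $Y\mapsto g_Y$ is continuous from the compact cube $[-1,1]^{\Sigma_*}$ into $\lip$.
\end{lemma}

\begin{proof}
The $n$-th term of \eqref{e:g} is bounded by $b_n$ and is constant on cylinders of length $n+1$. Let $\eta_N:=\sup_{n\geq N}b_n/a_{n+1}$. Any finite sum $G$ of terms with $n\geq N$ satisfies $\norm{G}_\infty\leq K\eta_Na_1$ and
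\[
\var_j(G)\leq2\sum_{n\geq\max\{j,N\}}b_n\leq2K\eta_Na_{j+1}.
\]
Since $\eta_N\to0$, the series converges in the Lipschitz norm, uniformly in $Y$. Its partial sums lie in $\lip$ and depend continuously on $Y$.
\end{proof}

We take the $Y_w$ independent and uniformly distributed on $[-1,1]$. The law of $g$ is then a compactly supported Borel probability measure on $\lip$.

\section{A concrete formulation of Theorem~\ref{t:main}}\label{s:concrete}

\begin{theorem}\label{t:concrete}
Let $\ba$ be as in Theorem~\ref{t:main}, and let $b_n:=a_{n+1}/(n+1)$. Then $\P(f_0+g\in\Lock)=1$ for every $f_0\in\Lip$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main} assuming Theorem~\ref{t:concrete}]
The law of $g$ is transverse to the closed set $\Lip\setminus\Lock$. It has compact support in $\lip$, so it is also transverse to $\lip\setminus\Lock$ within $\lip$.
\end{proof}

\section{A criterion for the locking property}\label{s:lock}

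\begin{lemma}\label{l:lock}
Let $\cO$ be a periodic orbit of period $p$, and let $A$ be the union of the cylinders of length $p+1$ that miss $\cO$. If $\mu_{\cO}$ is maximizing for $f\in\Lip$, then $f-\epsilon\one_A\in\Lock$ for every $\epsilon>0$.
\end{lemma}

\begin{proof}
If $m\geq1$ and $z,\sigma z,\dots,\sigma^{m-1}z\notin A$, then $z_{i+p}=z_i$ for $1\leq i\leq m$, and so $z$ shares its first $m+p$ symbols with a point of $\cO$. In particular, an orbit that avoids $A$ lies in $\cO$. Thus $\nu(A)>0$ for every ergodic $\nu\neq\mu_{\cO}$.

Let $\phi\in\Lip$ and $\psi:=\phi-\int\phi\dd\mu_{\cO}$. The sum of $\psi$ over a full period of $\cO$ vanishes, so $S_m\psi\leq(p-1)\norm{\psi}_\infty$ on $\cO$ for all $m$. Suppose that $x\in A$ first returns to $A$ at time $m+1$. Taking $z=\sigma x$ above and using \eqref{e:shadow} and \eqref{e:V}, we get
\[
S_{m+1}\psi(x)\leq p\norm{\psi}_\infty+V_p(\psi)\leq C\norm{\phi}_{\Lip},\qquad C:=2p+Ka_1 .
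\]
Apply Lemma~\ref{l:sums}~(ii) to $\psi$. For $F:=f-\epsilon\one_A+\phi$ and every ergodic $\nu\neq\mu_{\cO}$, it gives
\[
\int F\dd\nu-\int F\dd\mu_{\cO}\leq\bigl(C\norm{\phi}_{\Lip}-\epsilon\bigr)\,\nu(A).
\]
If $\norm{\phi}_{\Lip}<\epsilon/C$, the right side is negative, so $\mu_{\cO}$ is the unique $F$-maximizing measure.
\end{proof}

\begin{prop}\label{p:lock}
For every gauge and every $f_0\in\Lip$, we have $\P(f_0+g\in\sP\setminus\Lock)=0$.
\end{prop}

\begin{proof}
There are countably many periodic orbits, so fix one, $\cO$, with $p$ and $A$ as above. Let $B$ be the closed set of functions in $\Lip\setminus\Lock$ for which $\mu_{\cO}$ is maximizing. It is invariant under adding constants, and by Lemma~\ref{l:lock} it meets each line parallel to $\one_A$ at most once.

Up to a constant, $\one_A$ is a nonzero linear combination of the $h_w$ with $\abs{w}\leq p$. Hence, when the $Y_w$ with $\abs{w}>p$ are fixed, the set of vectors $(Y_w)_{\abs{w}\leq p}$ with $f_0+g\in B$ meets each line in a certain direction at most once. By Fubini's theorem, $\P(f_0+g\in B)=0$.
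\end{proof}

\section{Random perturbations and branching words}\label{s:branch}

Let $\cL(f)$ be the set of words $w$ such that $\mu([w])>0$ for some $f$-maximizing measure $\mu$, which can then be chosen ergodic. Thus $w$ \emph{branches} for $f$ if $w0,w1\in\cL(f)$. These are Borel conditions on $f$: by weak$^*$ compactness, the functions having a maximizing measure with $\mu([w])\geq1/k$ form a closed set for each $k\in\N$.

\begin{lemma}\label{l:MH}
If for some $n$ no word of length $n$ branches for $f$, then $f\in\sP$.
\end{lemma}

\begin{proof}
Let $\mu$ be an ergodic $f$-maximizing measure. For $\mu$-almost every $x$, all subwords of $x$ belong to $\cL(f)$. In such a sequence any $n$ consecutive symbols determine the next one. So $\mu$ is carried by at most $2^n$ points and, being ergodic, is periodic.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{l:key}
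If a word $w$ of length $n$ branches for $f\in\Lip$, then
\[
\beta(f+th_w)>\beta(f)\qquad\text{whenever }\abs{t}>2V_n(f).
\]
\end{lemma}

\begin{proof}
We treat $t>0$; for $t<0$, exchange $w0$ and $w1$. Normalize $\beta(f)=0$, and suppose that $\beta(f+th_w)\leq0$. Note that $V_n(f+th_w)=V_n(f)$, because $h_w$ is constant on cylinders of length $n+1$.

Let $x\in[w0]$ first return to $[w0]$ at time $m$, and let $k\leq m$ be its first return time to $[w]$. Then $S_kh_w(x)=1$, and the points $x$, $\sigma^kx$, $\sigma^mx$ all lie in $[w]$. Applying Lemma~\ref{l:sums}~(i) once to $f+th_w$ and once to $f$, we obtain
\[
S_mf(x)=S_k(f+th_w)(x)-t+S_{m-k}f(\sigma^kx)\leq2V_n(f)-t<0 .
\]
By Lemma~\ref{l:sums}~(ii), $\int f\dd\nu<0$ for every ergodic $\nu$ that charges $[w0]$. This contradicts $w0\in\cL(f)$.
\end{proof}

Fix a gauge and a function $f_0\in\Lip$. By Lemma~\ref{l:brick}, $L:=\max_Y\LIP(f_0+g_Y)$ is finite. Put
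\[
\epsilon_n:=KL\,a_{n+2}/b_n ,
\]
so that $V_n(f_0+g)\leq\epsilon_nb_n$ by \eqref{e:V}.

\begin{prop}\label{p:branch}
A given word $w$ of length $n$ branches for $f_0+g$ with probability at most $\epsilon_n$, even conditionally on $\{Y_v:v\neq w\}$.
\end{prop}

\begin{proof}
Fix all $Y_v$ with $v\neq w$. Then $f_0+g$ has the form $F_t:=F+th_w$, where $F$ is fixed and $t=b_nY_w$ is uniform on $[-b_n,b_n]$. Let $T$ be the set of $t$ in this interval such that $w$ branches for $F_t$. By Lemma~\ref{l:key},
\begin{equation}\label{e:strict}
\beta(F_t)>\beta(F_s)\qquad\text{if $s\in T$ and $\abs{t-s}>2\epsilon_nb_n$.}
\end{equation}
Two points of $T$ at distance more than $2\epsilon_nb_n$ would give both $\beta(F_t)>\beta(F_s)$ and $\beta(F_s)>\beta(F_t)$. So $T$ has diameter at most $2\epsilon_nb_n$, and hence probability at most $\epsilon_n$.
\end{proof}

\section{Proof of Theorem~\ref{t:concrete}}\label{s:proof}

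\begin{proof}[Proof of Theorem~\ref{t:concrete}]
With $b_n=a_{n+1}/(n+1)$ we have $\epsilon_n=O(n\theta^n)$. By Lemma~\ref{l:MH} and Proposition~\ref{p:branch}, for every $n$,
\[
\P(f_0+g\notin\sP)\leq\sum_{\abs{w}=n}\P(w\text{ branches for }f_0+g)\leq2^n\epsilon_n .
\]
The right side tends to $0$ because $\theta<1/2$. So $f_0+g\in\sP$ almost surely, and by Proposition~\ref{p:lock}, $f_0+g\in\Lock$ almost surely.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\section{Proof of Theorem~\ref{t:slow}}\label{s:slow}

The union bound above counts all $2^n$ words, although only the words of $\cL(f_0+g)$ can branch. We now count those words alone.

\begin{proof}[Proof of Theorem~\ref{t:slow}]
Take $b_n:=\sqrt{(n+1)a_{n+1}a_{n+2}}$. The hypothesis gives $b_n=o(a_{n+1})$ and, for each $f_0\in\Lip$, $\epsilon_n=o(1/n)$. By Proposition~\ref{p:lock} and the argument of Section~\ref{s:concrete}, it suffices to show that $f_0+g\in\sP$ almost surely.

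Let $n$ be so large that $\epsilon_n\leq1/4$, and return to the proof of Proposition~\ref{p:branch}. Suppose that $T$ contains a point $s$. If $\abs{t-s}>2\epsilon_nb_n$, then by \eqref{e:strict} every $F_t$-maximizing measure $\mu$ has $\int h_w\dd\mu\neq0$, and so $w\in\cL(F_t)$. Thus either $T$ is empty, or $w\in\cL(f_0+g)$ with conditional probability at least $1-2\epsilon_n\geq1/2$. In both cases the conditional probability of branching is at most $2\epsilon_n$ times that of $w\in\cL(f_0+g)$. Averaging over the $Y_v$ with $v\neq w$ gives
\begin{equation}\label{e:relative}
\P(w\text{ branches for }f_0+g)\leq2\epsilon_n\,\P\bigl(w\in\cL(f_0+g)\bigr).
\end{equation}

Let $p_n$ be the number of words of length $n$ in $\cL(f_0+g)$, and let $q_n$ be the number of those that branch. A word lies in $\cL(f_0+g)$ exactly when at least one of its two extensions does, so $p_{n+1}=p_n+q_n$. Summing \eqref{e:relative} over $w$ gives $\E q_n\leq2\epsilon_n\,\E p_n$.

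For all large $n$ it follows that $\E p_{n+1}\leq(1+1/n)\,\E p_n$, whence $\E p_n=O(n)$. By Lemma~\ref{l:MH},
\[
\P(f_0+g\notin\sP)\leq\P(q_n\geq1)\leq\E q_n\leq2\epsilon_n\,\E p_n=O(n\epsilon_n)\longrightarrow0 .\qedhere
\]
\end{proof}

\end{document}
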